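\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, hyperref, times}

\theoremstyle{plain}
\newtheorem*{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{quest}[Thm]{Question}

\def\bn{\operatorname{bn}}
\def\sg{\operatorname{sg}}
\def\n{\operatorname{n}}
\def\selfl{\operatorname{sl}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[The norm and hyperbolic volume]{The norm of a tight contact structure and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etnyre and Ozbagci asked whether the norm and the binding number of a contact structure have geometric content. We show that for tight contact structures they control hyperbolic geometry. Given $k$ and $\e>0$, only finitely many closed hyperbolic 3--manifolds with injectivity radius at least $\e$ carry a tight contact structure of norm at most $k$. More generally, a single large thick region in a hyperbolic manifold forces every tight contact structure on it to have large norm. Both statements fail for overtwisted structures. They follow from a theorem of J\o rgensen--Thurston type for tight open books with a fixed page.
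\end{abstract}

\maketitle

\section{Introduction}

Giroux's correspondence \cite{Gi2} allows one to measure a contact structure $\xi$ on a closed 3--manifold $M$ by the simplest open books that support it. Etnyre and Ozbagci \cite{EO} introduced three such measurements: the support genus $\sg(\xi)$, the binding number $\bn(\xi)$, and the norm $\n(\xi)$, which is the least value of $-\chi$ on a page. Support genus zero was already known to restrict symplectic fillings, and the first question they pose \cite[Question~8.1]{EO} is whether the other two invariants have geometric content as well.

Two pages make up a Heegaard surface, so $\n(\xi)+1$ is at least the Heegaard genus of $M$. This accounts for the examples of large norm in \cite{BO}. The other lower bounds that we know of concern very small pages, planar pages or periodic monodromy \cite{EO, BE, Ba, Fa}. In this paper we show that the norm of a \emph{tight} contact structure sees much more of $M$ than the Heegaard genus does.

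\begin{Main}
For each $k$ and each $\e>0$ there are only finitely many tight contact manifolds $(M,\xi)$ such that $M$ is closed and hyperbolic, the injectivity radius of $M$ is at least $\e$, and $\n(\xi)\le k$.
\end{Main}

So among hyperbolic manifolds with injectivity radius at least $\e$, the norm of a tight contact structure and the volume of the manifold bound each other. The same finiteness holds if we bound the support genus and the binding number in place of the norm.

Tightness is essential, as the following consequence shows. It also shows that the norm of a tight structure on an atoroidal manifold is not bounded by any function of the Heegaard genus.

\begin{Main}
Let $M_d$ be the mapping torus of $\psi^d$, where $\psi$ is a pseudo-Anosov map of a closed surface. The manifolds $M_d$ have bounded Heegaard genus and carry overtwisted contact structures of bounded norm. They all carry tight contact structures, and the least norm of a tight contact structure on $M_d$ tends to infinity with $d$.
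\end{Main}

The bound on the injectivity radius cannot be dropped either, but it is needed only in one region of the manifold. Call a set \emph{$\e$--thick} if the injectivity radius is at least $\e$ at each of its points.

\begin{Main}
For each $k$ and each $\e>0$ there is a number $r$ with the following property. If a closed hyperbolic 3--manifold $M$ contains an $\e$--thick metric ball of radius $r$ which is not all of $M$, then every open book on $M$ whose page has $-\chi\le k$ supports an overtwisted contact structure.
\end{Main}

All three results come from a structure theorem, Theorem~\ref{thm:structure}. Recall that J\o rgensen and Thurston obtain the hyperbolic manifolds of bounded volume from finitely many manifolds by Dehn filling. We show that any infinite sequence of distinct hyperbolic manifolds having tight open books with a common page has a subsequence of the following form. Each term is obtained from one fixed compact manifold by gluing boundary surfaces together in pairs and then Dehn filling. The glued surfaces are subsurfaces of pages, and the cores of the filling tori are geodesics whose lengths tend to zero.

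The proof is an induction. We start with the exterior of the binding, cut along a page. If a surface is glued by a map that is short in its curve graph, we trade it for smaller surfaces. If the gluing is long, the neighboring cusps are large, and then every slope on them is long except the boundary slope of the surface. Tightness keeps all the surfaces incompressible and prevents the one short slope from being the one that is filled. The argument uses compactness and gives no explicit constants. It says nothing about the support genus taken by itself.

Several ideas are borrowed. That subsurfaces of a tight page are as simple as their boundaries allow goes back to Rudolph \cite{Ru} for $S^3$, and the case of an annulus is the relation between Stallings twists and overtwistedness \cite{Ya}. Passing to the complements of the curves along a path in the curve graph is the basic step in the hierarchies of Masur and Minsky \cite{MM2}. Our estimate for cusps is a qualitative form of the argument that Futer and Schleimer \cite{FS} gave for fibered and quasi-Fuchsian manifolds. We combine it with theorems of Thurston \cite{Th2} and Minsky \cite{Mi}; see \cite{HT} for a related use of the curve graph of a surface that is not a fiber. The closest earlier work on the hyperbolic geometry of open books is by Ito and Kawamuro \cite{IK} and Schmalian \cite{Sc}, who work with the fractional Dehn twist coefficients of the monodromy. We make no assumption on the monodromy apart from tightness. Our first theorem should also be compared with the description of thick manifolds of bounded rank by Biringer and Souto \cite{BS}, in which long product regions do occur.

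Section~\ref{sec:open} contains the one fact about tight open books that we need. Section~\ref{sec:hyp} collects the tools from hyperbolic geometry. In Section~\ref{sec:red} we set up the induction, and in Section~\ref{sec:min} we analyze the situation in which it stops. The theorems are proved in Section~\ref{sec:norm}, and the last section lists some questions.

\section{Open books and subsurfaces of pages}\label{sec:open}

All 3--manifolds are oriented, and contact structures are positive and cooriented. We refer to \cite{Et} for open books and the contact structures they support. We call an open book \emph{tight} if it supports a tight contact structure.

Among the open books supporting $\xi$, the least genus of a page is $\sg(\xi)$, the least number of boundary components of a page of that genus is $\bn(\xi)$, and the least value of $-\chi$ on a page is $\n(\xi)$. In particular
\begin{equation}\label{eq:norm}
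\n(\xi)\le 2\sg(\xi)+\bn(\xi)-2.
\end{equation}

A compact connected subsurface $Z$ of a surface $\Sigma$ is \emph{essential} if no component of $\partial Z$ bounds a disk in $\Sigma$. Given an open book on $M$, a \emph{piece of a page} is a surface in $M$ that is isotopic in $M$ to an essential subsurface of a page. An essential subsurface of a piece of a page is again a piece of a page.

\begin{Lem}\label{lem:taut}
Let $Z$ be a piece of a page of a tight open book. Let $Z'\subset M$ be an embedded oriented surface without closed components such that $\partial Z'=\partial Z$ and the cycle $Z-Z'$ is null-homologous. Then $\chi(Z')\le\chi(Z)$.
\end{Lem}

\begin{proof}
We may assume that $Z$ lies in the interior of a page $\Sigma$. This page is the positive region of a closed convex surface $S$ whose dividing set is the binding \cite{Et}.

In each component $C$ of $\overline{\Sigma\setminus Z}$ that misses the binding, choose a simple closed curve that does not separate $Z\cup C$. If $\partial C$ is disconnected, a curve parallel to a component of $\partial C$ will do. Otherwise $C$ has positive genus, and we take a non-separating curve in $C$. The union of the chosen curves does not separate $\Sigma$. So we can realize them as Legendrian divides and fold $S$ along them \cite{Ho}. This is an isotopy of $S$ that adds two parallel copies of each curve to the dividing set $\Gamma$. Now $Z$ lies in the positive region $S_+$, and every component of $S_+\setminus Z$ is adjacent to $\Gamma$.

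It follows that $S_+$ has a Morse function which has no interior maxima, is constant and maximal along $\Gamma$, and has $Z$ as a sublevel set. Its gradient lines extend to a singular foliation of $S$ divided by $\Gamma$. By Giroux's flexibility theorem \cite{Gi1} we may take this to be the characteristic foliation. Then $\partial Z$ is a positive transverse link and all singular points in $Z$ are positive, so $\selfl(\partial Z,[Z])=-\chi(Z)$. The Bennequin--Eliashberg inequality \cite{El}, applied to $Z'$, gives $\selfl(\partial Z,[Z])\le-\chi(Z')$.
\end{proof}

\begin{Cor}\label{cor:taut}
Let $Z$ be a piece of a page of a tight open book.
\begin{enumerate}
\item No homotopically non-trivial simple closed curve in $Z$ bounds an embedded disk in $M$ that gives it the same framing as $Z$ does.
\item If $\chi(Z)<0$, then $Z$ is not the horizontal boundary of a twisted $I$--bundle embedded in $M$.
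\end{enumerate}
\end{Cor}

\begin{proof}
For (1), compare an annular neighborhood of the curve in $Z$ with two oppositely oriented parallel copies of the disk. For (2), compare $Z$ with the vertical boundary of the $I$--bundle, which is a union of annuli.
\end{proof}

\section{Hyperbolic 3--manifolds}\label{sec:hyp}

A compact connected 3--manifold $Y$ is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. Surfaces embedded in $Y$ are orientable. The length of a free homotopy class is the infimum of the lengths of its representatives. See \cite{Th1, CEG} for pleated surfaces.

\subsection{Cusps and Dehn filling}
For a torus $T\subset\partial Y$, let $H_T$ be the maximal horoball neighborhood of the corresponding cusp and let $A(T)$ be the area of $\partial H_T$. Every slope $s$ on $T$ has length $\ell(s)\ge1$ on $\partial H_T$, so $A(T)\ge\sqrt3/2$. The \emph{normalized length} of $s$ is $L(s)=\ell(s)/\sqrt{A(T)}$. If two slopes have intersection number $\Delta(s,s')$, then
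\begin{equation}\label{eq:slopes}
L(s)L(s')\ge\Delta(s,s').
\end{equation}
Suppose that $F\subset Y$ is a connected, properly embedded, incompressible surface with $\chi(F)<0$. Then $F$ is also boundary incompressible. If it meets $T$ in the slope $s$, then by \cite{Ag, La}
\begin{equation}\label{eq:six}
\ell(s)\le 6|\chi(F)|.
\end{equation}

We need a uniform version of the Dehn filling theorem. Part (1) below is due to Hodgson and Kerckhoff \cite{HK1, HK2}, and part (2) to Brock and Bromberg \cite{BB}. Both are proved with explicit constants in \cite{FPS}.

\begin{Thm}\label{thm:fill}
Let $Y_n$ be hyperbolic manifolds with a fixed number of cusps. Let $\widehat Y_n$ be obtained by filling some of the cusps, along slopes whose normalized lengths all tend to infinity with $n$.
\begin{enumerate}
\item For large $n$ the manifold $\widehat Y_n$ is hyperbolic, and the cores of the filling tori are isotopic to a geodesic link whose length tends to zero.
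\item For each $\e>0$ there is an $\e'>0$ such that, for large $n$, the $\e$--thick part of $\widehat Y_n$ has a locally $2$--bilipschitz embedding into the $\e'$--thick part of $Y_n$.
\end{enumerate}
\end{Thm}

\subsection{Cutting along a surface}\label{sec:pared}
For a properly embedded surface $Z$ in a compact 3--manifold $Y$, we write $Y|Z$ for the pair $(N,P)$ with
\[
N=Y\setminus\big(Z\times(-1,1)\big),\qquad P=N\cap\partial Y.
\]
The rest of $\partial N$ is a surface $R$, which contains two copies $F^\pm=F\times\{\pm1\}$ of each component $F$ of $Z$.

Suppose that $Y$ is hyperbolic, that $Z$ is incompressible, and that each component of $Z$ has $\chi<0$. Then each component of $(N,P)$ is a pared manifold and $R$ is incompressible. Let $C\subset N$ be the characteristic submanifold \cite{JS, Jo}; see \cite[Chapter~5]{CM} for the pared case. Its components are $I$--bundles with horizontal boundary in $R$, solid tori, and one thickened torus for each torus in $P$. The last two kinds meet $R$ in annuli, if at all. We put $\Phi=C\cap R$.

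We use the \emph{enclosing property} of $C$ in the following form. Suppose that a non-peripheral closed curve $w$ in $R$ is one end of a singular annulus in $(N,R)$ that is not homotopic into $R$ relative to its boundary. Then $w$ is homotopic in $R$ into $\Phi$.

\begin{Thm}[Thurston]\label{thm:windows}
Let $G$ be a component of $\overline{N\setminus C}$, lying in the component $N_0$ of $N$. Consider the discrete faithful representations of $\pi_1(N_0)$ in $\mathrm{PSL}(2,\mathbb C)$ that are parabolic on $P\cap N_0$. Their restrictions to $\pi_1(G)$ form a bounded set up to conjugacy.
\end{Thm}

This is \cite[Theorem~1.3]{Th2} together with the first assertion of \cite[Theorem~0.1]{Th2}; see also the appendix of \cite{BMNS}. We do not use the second assertion of that theorem, which is false in general \cite{Oh}.

\subsection{Curves that pass near a cusp}
If $F$ has genus $g$ and $b$ boundary components, put $\kappa(F)=3g-3+b$. When $\kappa(F)\ge1$, the \emph{curve graph} $\CC(F)$ has a vertex for each isotopy class of non-trivial, non-peripheral simple closed curves. Two vertices are adjacent if they are disjoint or, when $\kappa(F)=1$, if they have the least possible intersection number. This graph is connected and Gromov hyperbolic \cite{MM1}, and the mapping class group has finitely many orbits of edges. We denote its metric by $d$.

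\begin{Thm}[Minsky {\cite[Theorem~3.1]{Mi}}]\label{thm:qc}
For every sufficiently large $B$ there is a constant $K_0$, depending only on $B$ and $F$, with the following property. For any discrete faithful representation of $\pi_1(F)$ in $\mathrm{PSL}(2,\mathbb C)$ that is parabolic on $\partial F$, the curves of length at most $B$ form a $K_0$--quasiconvex subset of $\CC(F)$.
\end{Thm}

The next lemma is our version of the counting argument in \cite{FS}.

\begin{Lem}\label{lem:count}
Given numbers $A,B$ and a surface $F$ with $\kappa(F)\ge1$, there are constants $m$ and $K$ with the following property. Let $F$ be properly embedded and incompressible in a hyperbolic manifold $Y$, and let it meet a boundary torus $T$ with $A(T)\le A$. Let $c^-,c^+\in\CC(F)$ have length at most $B$ in $Y$. Then there is a set $\WW$ of vertices of $\CC(F)$ such that
\begin{enumerate}
\item the curves in $\WW$ lie in at most $m$ free homotopy classes in $Y$, and
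\item on a geodesic from $c^-$ to $c^+$, every vertex outside a set of diameter at most $K$ is within distance $K$ of $\WW$.
\end{enumerate}
\end{Lem}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $A$, $B$ and $F$. We may enlarge $B$ so that Theorem~\ref{thm:qc} applies.

Let $\gamma\in\CC(F)$ have length at most $B$ and be non-parabolic in $Y$. Choose a pleated surface $f\colon F\to Y$, homotopic to the inclusion, that realizes $\gamma$. Let $h$ be the horocycle of length one around a puncture of $F$ that goes out the cusp $T$. Expand $h$ until it first touches itself. Since $F$ has area $2\pi|\chi(F)|$, this produces an essential embedded arc of bounded length from $h$ to $h$. Closing up the arc along $h$ in the two possible ways gives two simple closed curves, which together with the puncture bound a pair of pants. At least one of them, call it $w(\gamma)$, is non-peripheral, because $F$ is not a pair of pants. Both $\gamma$ and $w(\gamma)$ have bounded length in the hyperbolic surface $F$. By the collar lemma their intersection number is bounded, and hence so is $d(\gamma,w(\gamma))$.

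Let $\WW$ be the set of all the curves $w(\gamma)$. The vertices of $\CC(F)$ that are parabolic in $Y$ are pairwise disjoint, so (2) follows from Theorem~\ref{thm:qc}.

For (1), base $h$ and $w=w(\gamma)$ at a common point $x$. Lift $f(x)$ to a point $p\in\mathbb H^3$, and let $H$ be the horoball over $H_T$ that is preserved by the parabolic element $h$. This element moves $p$ a distance at most one, and it translates $\partial H$ by at least one. So $p$ lies in $H$ or within a bounded distance of it. The element $w$ moves $p$ a bounded distance. It does not commute with $h$, so it moves the interior of $H$ off itself. So $p$ cannot lie deep inside $H$. Thus $f(x)$ is within a bounded distance of $\partial H_T$.

The flat torus $\partial H_T$ has area at most $A$ and systole at least one, so its diameter is bounded. Fix a point $y$ at depth one in $H_T$. We have shown that every curve in $\WW$ is homotopic in $Y$ to a loop of bounded length based at $y$. The injectivity radius at $y$ has a universal lower bound. Comparing volumes in $\mathbb H^3$, we see that such loops lie in a bounded number of homotopy classes.
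\end{proof}

\section{Reductions of an open book}\label{sec:red}

In this section $M$ is a closed hyperbolic manifold with a tight open book whose page is $\Sigma$. Note that $\chi(\Sigma)<0$, since $\pi_1(M)$ is not cyclic.

Call a compact submanifold of $M$ bounded by a single torus \emph{small} if it is a solid torus or lies in a ball. A small submanifold that is not a solid torus is the exterior of a non-trivial knot in $S^3$, so its boundary is incompressible in it. Every torus in $M$ is compressible and $M$ is irreducible, so every torus in $M$ bounds a small submanifold. It does so on one side only, again because $\pi_1(M)$ is not cyclic.

\begin{Def}
A reduction of the open book is a pair $(Y,Z)$ such that
\begin{enumerate}
\item $Y$ is a compact connected 3--dimensional submanifold of $M$, and every component of $\overline{M\setminus Y}$ is small;
\item $Z$ is a properly embedded surface in $Y$, and every component of $Z$ is a piece of a page with $\chi<0$.
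\end{enumerate}
We allow $Z$ and $\partial Y$ to be empty. The reduction is hyperbolic if $Y$ is hyperbolic.
\end{Def}

The basic example is the exterior of the binding together with one page.

\begin{Lem}\label{lem:basic}
Let $(Y,Z)$ be a reduction.
\begin{enumerate}
\item The surface $Z$ is incompressible in $Y$. Each component of $\partial Z$ is essential in $\partial Y$, and is not the meridian of a solid torus component of $\overline{M\setminus Y}$.
\item The manifold $Y$ is not Seifert fibered. In particular it is not a solid torus.
\end{enumerate}
\end{Lem}

\begin{proof}
A failure of any of the statements in (1) gives a disk forbidden by Corollary~\ref{cor:taut}(1).

For (2), let $V$ be a component of $\overline{M\setminus Y}$. The commutator subgroup of $\pi_1(V)$ maps trivially to $\pi_1(M)$, and the abelianization of $\pi_1(V)$ is the quotient of $\pi_1(\partial V)$ by one slope. So $\pi_1(M)$ is the fundamental group of a Dehn filling of $Y$. A Dehn filling of a Seifert fibered manifold is Seifert fibered or is a connected sum of lens spaces and copies of $S^1\times S^2$. It cannot have the fundamental group of a closed hyperbolic manifold.
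\end{proof}

Let $z_j$ be the number of components of $Z$ with $\kappa=j$, and let $s$ be the number of solid torus components of $\overline{M\setminus Y}$. The \emph{complexity} of $(Y,Z)$ is
\[
(z_{\kappa(\Sigma)},\ldots,z_1,z_0,s).
\]
We order complexities lexicographically, which is a well-ordering. An essential subsurface of a surface $F$ has smaller $\kappa$ than $F$, unless it is the complement of a collar of $\partial F$.

Now let $M_n$ be a sequence of closed hyperbolic manifolds, each having a tight open book with page $\Sigma$. A sequence of reductions $(Y_n,Z_n)$ of these open books is \emph{bounded} if the pairs $Y_n|Z_n$ fall into finitely many homeomorphism types. Nothing is assumed about the maps that glue $F^+$ to $F^-$, or about the way in which $Y_n$ is filled. The complexity takes finitely many values on a bounded sequence.

\begin{Lem}\label{lem:hyp}
Given a bounded sequence of reductions $(Y_n,Z_n)$, there is a bounded sequence of hyperbolic reductions $(Y_n',Z_n')$ such that the complexity of $(Y_n',Z_n')$ is at most that of $(Y_n,Z_n)$.
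\end{Lem}

\begin{proof}
We drop the index and write $Y|Z=(N,P)$. We modify $(Y,Z)$ in two steps, checking each time that the homeomorphism type of $(N,P)$ leaves only finitely many possibilities for the new pair.

First we make $Y$ irreducible. If $Y$ is reducible then so is $N$, since $Z$ is incompressible. Take a sphere in $N$ that bounds no ball in $N$, and let $D$ be the ball that it bounds in $M$. Replace $Y$ by $Y\cup D$, and discard the components of $Z$ in $D$. The result is a reduction with fewer boundary tori and no greater complexity. The effect on $(N,P)$ is to discard some components and to replace one component by a connected summand. By uniqueness of prime decompositions relative to the boundary, there are finitely many possible outcomes. We repeat this at most as many times as $P$ has components.

So assume that $Y$ is irreducible. If $Y=M$ we are done. Otherwise $\partial Y$ is incompressible, because $Y$ is not a solid torus. Let $\TT$ be the union of the JSJ tori of $Y$. These tori separate, so the dual graph is a tree. Orient each edge away from the small side of its torus, and let $Y'$ be the JSJ piece at a sink. Every component of $\overline{M\setminus Y'}$ is small. By Lemma~\ref{lem:basic}(2), applied to $(Y',\emptyset)$, the piece $Y'$ is not Seifert fibered. So it is hyperbolic by Thurston's hyperbolization theorem.

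Isotope $\TT$ to meet $Z$ in as few curves as possible, and put $Z'=Z\cap Y'$. The curves of $\TT\cap Z$ are essential in both surfaces. No component of $Z'$ is an annulus, for it would be boundary parallel in $Y'$ and we could reduce $\TT\cap Z$. Thus $(Y',Z')$ is a hyperbolic reduction.

Each component of $Z$ has been replaced either by a copy of itself or by a possibly empty collection of surfaces with smaller $\kappa$. Moreover each solid torus component $V$ of $\overline{M\setminus Y'}$ contains a solid torus component of $\overline{M\setminus Y}$. Indeed, otherwise $V$ would be a union of JSJ pieces of $Y$ and non-trivial knot exteriors, and $\partial V$ would be incompressible in $V$. So the complexity has not increased.

It remains to check finiteness. The surface $\TT\cap N$ consists of incompressible tori, and of incompressible annuli which have boundary in $R$ and are not parallel into $R$. By \cite{JS, Jo} it can be isotoped to a vertical surface in the characteristic submanifold of the pair $(N,R)$, and so it lies over a system of curves and arcs in the base orbifolds. If we ignore parallel copies, there are finitely many such systems up to homeomorphisms of the bases that fix the boundary and the cone points. These homeomorphisms lift and extend to $(N,P)$. Parallel copies only cut off products. So the components of $N$ cut along $\TT\cap N$ have finitely many possible types. The pair $Y'|Z'$ is a union of at most $\max\{1,2|\chi(Z)|\}$ of these components.
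\end{proof}

\section{Minimal sequences}\label{sec:min}

We keep the sequence $M_n$ of the previous section. The binding exteriors, each with one page, form a bounded sequence of reductions, because cutting along the page gives $\Sigma\times I$. By Lemma~\ref{lem:hyp}, some subsequence of $M_n$ has a bounded sequence of hyperbolic reductions of constant complexity. Among all subsequences and all such sequences of reductions, choose $(Y_n,Z_n)$ with the least complexity. Lemma~\ref{lem:hyp} then gives the following property, which we call \emph{minimality}:
\begin{quote}
No subsequence of $M_n$ has a bounded sequence of reductions, hyperbolic or not, of smaller complexity.
\end{quote}

Minimality is inherited by subsequences. So we may identify every $Y_n|Z_n$ with one pair $(N,P)$. We may also assume that the following do not depend on $n$: the pairing of the components of $R$, the grouping of the components of $P$ into tori of $\partial Y_n$, and the set of those tori that bound solid tori outside $Y_n$. We can then speak of a component $F$ of $Z_n$, or of a torus $T$ of $\partial Y_n$, for all $n$ at once.

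Let $C$ and $\Phi$ be as in Section~\ref{sec:pared}. A component of $R$ is \emph{transparent} if $\Phi$ contains all of it except for a collar of its boundary.

\begin{Lem}\label{lem:cases}
Every component $F$ of $Z_n$ has $\kappa(F)\ge1$ and satisfies one of the following.
\begin{enumerate}
\item[(a)] Neither $F^+$ nor $F^-$ is transparent.
\item[(b)] $Z_n=F$, and $Y_n$ fibers over the circle with fiber $F$.
\end{enumerate}
\end{Lem}

\begin{proof}
Deleting $F$ from $Z_n$ lowers the complexity, and it changes $(N,P)$ by gluing $F^+$ to $F^-$. By minimality, these gluings must produce infinitely many homeomorphism types. This rules out a pair of pants, which has only finitely many isotopy classes of homeomorphisms.

Suppose that one side of $F$, say $F^+$, is transparent. Then $N$ contains an $I$--bundle $W$ which has $F^+$, less a collar, as a component of its horizontal boundary. By Corollary~\ref{cor:taut}(2) the bundle is a product. Its other end $F'$ is an essential subsurface of another component of $R$.

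Assume that this component is not $F^-$. The mapping classes of $F^+$ that are supported in the interior of $W\cap F^+$ form a subgroup of finite index. Each of them extends over $W$ as a product, and then by the identity, to a homeomorphism of $(N,P)$ that fixes $F^-$ pointwise. So gluing $F^+$ to $F^-$ produces only finitely many homeomorphism types, a contradiction.

Hence $F'\subset F^-$. Being homeomorphic to $F^-$, the surface $F'$ is $F^-$ less a collar. After an isotopy, $W$ closes up across $F$ to a surface bundle $X\subset Y_n$. The group $\pi_1(X)$ injects into $\pi_1(Y_n)$, because the fiber subgroup does and all other elements have non-zero intersection number with $F$. Since $Y_n$ is hyperbolic, the complement of $X$ is a collar of $\partial Y_n$. No other component of $Z_n$ can lie in this collar, so (b) holds.
\end{proof}

We now choose two curves $c_n^\pm\in\CC(F)$ whose lengths in $Y_n$ are bounded independently of $n$.

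In case (a), fix a non-peripheral, non-trivial simple closed curve $c^+$ in $\overline{F^+\setminus\Phi}$, and likewise $c^-$ in $\overline{F^-\setminus\Phi}$. These exist because $F^\pm$ are not transparent and are not pairs of pants. They lie in $\overline{N\setminus C}$, so their lengths in $Y_n$ are bounded by Theorem~\ref{thm:windows}. Let $c_n^\pm$ be the corresponding curves on $F\subset Y_n$.

In case (b), let $\psi_n$ be the monodromy of $Y_n$. Let $c_n^-$ be a shortest closed geodesic on a pleated surface homotopic to $F$, among those that are simple, and put $c_n^+=\psi_n(c_n^-)$. These two curves are homotopic in $Y_n$, and their length is bounded by the Bers constant of $F$.

\begin{Lem}\label{lem:far}
In case (a), $d(c_n^-,c_n^+)\to\infty$. In case (b), $\min_{c\in\CC(F)}d(c,\psi_n(c))\to\infty$.
\end{Lem}

\begin{proof}
Suppose that the statement for (a) fails. On a subsequence there are paths $c_n^-=a_0,a_1,\ldots,a_q=c_n^+$ in $\CC(F)$ of a fixed length $q\ge1$, where consecutive vertices are adjacent or equal. Choose levels $-1=t_0<t_1<\cdots<t_q=1$ in the neighborhood $F\times[-1,1]$ of $F$. Let $Y_n^*$ be obtained from $Y_n$ by removing small open neighborhoods of the curves $a_i\times\{t_i\}$. Let $Z_n^*$ be obtained from $Z_n$ by replacing $F$ with the surfaces $(F\times\{t_i\})\cap Y_n^*$, for $0\le i\le q$. Then $(Y_n^*,Z_n^*)$ is a reduction. Each new component has smaller $\kappa$ than $F$, so the complexity has dropped.

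The pair $Y_n^*|Z_n^*$ is the disjoint union of the following. There is a copy of $N$, in which annuli around $c^+$ and $c^-$ have been added to $P$. There are also $q$ copies of $F\times I$, each marked by $\partial F\times I$ and by annuli around $a_{i-1}\times\{0\}$ and $a_i\times\{1\}$. Since $\CC(F)$ has finitely many orbits of vertices and edges, the new sequence is bounded. This contradicts minimality.

In case (b), use the same construction with paths of bounded length from curves $c$ to their images $\psi_n(c)$. The copy of $N=F\times I$ is now marked by the same curve at its two ends, and again there are finitely many possibilities.
\end{proof}

\begin{Lem}\label{lem:area}
If a torus $T\subset\partial Y_n$ meets $Z_n$, then $A(T)\to\infty$.
\end{Lem}

\begin{proof}
Suppose that $A(T)$ is bounded on a subsequence. Let $F$ be a component of $Z_n$ that meets $T$. Apply Lemma~\ref{lem:count} to $c_n^\pm$; the constants $m$ and $K$ do not depend on $n$. By Lemma~\ref{lem:far}, a geodesic from $c_n^-$ to $c_n^+$ is very long when $n$ is large. So we can find $m+1$ distinct vertices in $\WW$ which are at distance more than one from $c_n^\pm$, and at distance at most $D$ from one another, where $D$ depends only on $m$ and $K$. Two of them, $w$ and $w'$, are freely homotopic in $Y_n$.

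In case (a), let $\pi_1(Y_n)$ act on the tree dual to $Z_n$. Since $w$ and $w'$ are not homotopic in $F$, an element representing $w$ fixes a second edge besides the one on which $w$ lies. It fixes the path between these edges, and so it fixes an edge adjacent to the first one. This gives a singular annulus in $(N,R)$ which starts at the copy of $w$ in $F^+$ or $F^-$, and which is not homotopic into $R$ relative to its boundary. By the enclosing property, that copy of $w$ is homotopic into $\Phi$. Hence $w$ can be made disjoint from $c_n^+$ or from $c_n^-$, a contradiction.

In case (b), we have $w'=\psi_n^j(w)$ for some $j\ne0$. So the stable translation length of $\psi_n$ on $\CC(F)$ is at most $D$. In a Gromov hyperbolic geodesic space, the least displacement of an isometry exceeds its stable translation length by at most a constant \cite[Chapter~10]{CDP}. This contradicts Lemma~\ref{lem:far}.
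\end{proof}

\begin{Lem}\label{lem:long}
Let $T\subset\partial Y_n$ bound a solid torus component $V_n$ of $\overline{M_n\setminus Y_n}$, with meridian $\mu_n$. Then $L(\mu_n)\to\infty$.
\end{Lem}

\begin{proof}
Suppose first that $T$ meets $Z_n$, in the slope $\lambda_n$. By \eqref{eq:six} and Lemma~\ref{lem:area} we have $L(\lambda_n)\to0$. By Lemma~\ref{lem:basic}(1), $\mu_n\ne\lambda_n$. So \eqref{eq:slopes} gives $L(\mu_n)\to\infty$.

Now suppose that $T$ misses $Z_n$, so that it is a component of $P$. Assume that $L(\mu_n)$ is bounded on a subsequence. The reductions $(Y_n\cup V_n,Z_n)$ have smaller complexity than $(Y_n,Z_n)$, and the corresponding pairs are the Dehn fillings of $N$ along $\mu_n$. To contradict minimality, it is enough to show that on a subsequence the slopes $\mu_n$ lie in finitely many orbits of the homeomorphisms of $(N,P)$ that preserve $T$.

Assume that $N$ contains an embedded incompressible annulus from $T$ to $R$, with slope $\sigma$ on $T$. Its other end is a curve $a$ on a copy of a component $F$ of $Z_n$. This curve is non-peripheral, since $\partial F$ lies on other cusps. Cut $F$ along $a$ and attach two parallel copies of the annulus. The result is an incompressible surface in $Y_n$ whose components have $\chi<0$, which has the same Euler characteristic as $F$, and which meets $T$ in the slope $\sigma$. By \eqref{eq:six}, $L(\sigma)$ is bounded. By \eqref{eq:slopes}, so is $\Delta(\mu_n,\sigma)$. Hence the $\mu_n$ lie in finitely many orbits of the Dehn twist along the annulus.

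If there is no such annulus, then the component of $C$ containing $T$ is a collar of $T$. The adjacent component $G$ of $\overline{N\setminus C}$ has a non-abelian fundamental group that contains $\pi_1(T)$. By Theorem~\ref{thm:windows}, after conjugating and passing to a subsequence, the holonomies of the $Y_n$ converge on $\pi_1(G)$. The limit is discrete and faithful \cite{Jor}. So the shapes of the cusp $T$, marked by the fixed manifold $N$, converge. The bound on $L(\mu_n)$ then leaves only finitely many slopes.
\end{proof}

\section{The norm and hyperbolic geometry}\label{sec:norm}

We can now prove the structure theorem.

\begin{Thm}\label{thm:structure}
Let $M_n$ be pairwise non-homeomorphic closed hyperbolic 3--manifolds, each having a tight open book with page $\Sigma$. After passing to a subsequence, there are non-empty geodesic links $\Lambda_n\subset M_n$, with exteriors $Y_n$, and properly embedded surfaces $Z_n\subset Y_n$ such that
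\begin{enumerate}
\item the length of $\Lambda_n$ tends to zero, and the normalized lengths of its meridians in $Y_n$ tend to infinity;
\item $Z_n$ is incompressible, and each of its components is a piece of a page with $\chi<0$;
\item the pairs $Y_n|Z_n$ are all homeomorphic.
\end{enumerate}
\end{Thm}

\begin{proof}
Take the minimal sequence $(Y_n,Z_n)$ of Section~\ref{sec:min}. The boundary of $Y_n$ is non-empty, since otherwise every $M_n$ would be homeomorphic to $N$.

Let $\widehat Y_n$ be the union of $Y_n$ and the solid torus components of $\overline{M_n\setminus Y_n}$. By Lemma~\ref{lem:long} and Theorem~\ref{thm:fill}(1), $\widehat Y_n$ is hyperbolic for large $n$, and the cores of the solid tori are isotopic to a geodesic link $\Lambda_n$ whose length tends to zero. The manifold $M_n$ is obtained from $\widehat Y_n$ by attaching exteriors of non-trivial knots. A boundary torus of $\widehat Y_n$ would therefore be incompressible in $M_n$, which is impossible. So $\widehat Y_n=M_n$, and $\Lambda_n$ is non-empty.
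\end{proof}

\subsection{Thick manifolds}

\begin{Thm}\label{thm:finite}
For each $k$ and each $\e>0$ there are, up to contactomorphism, only finitely many tight contact manifolds $(M,\xi)$ such that $M$ is closed, hyperbolic and $\e$--thick, and $\n(\xi)\le k$.
\end{Thm}

\begin{proof}
There are finitely many pages with $-\chi\le k$. So Theorem~\ref{thm:structure} shows that only finitely many manifolds $M$ occur. Each of them is atoroidal, and hence carries finitely many tight contact structures up to isotopy \cite{CGH}.
\end{proof}

\begin{Cor}\label{cor:volume}
Let $(M_n,\xi_n)$ be tight contact manifolds, with each $M_n$ closed, hyperbolic and $\e$--thick. Then $\n(\xi_n)\to\infty$ if and only if $\operatorname{vol}(M_n)\to\infty$. If the volumes tend to infinity and $\sg(\xi_n)$ is bounded, then $\bn(\xi_n)\to\infty$.
\end{Cor}

\begin{proof}
If the volumes tend to infinity then so do the norms, by Theorem~\ref{thm:finite}. Conversely, there are finitely many $\e$--thick hyperbolic manifolds of bounded volume \cite{Th1}, and they carry finitely many tight contact structures \cite{CGH}. The last statement follows from \eqref{eq:norm}.
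\end{proof}

This applies to any sequence of finite covers of a closed hyperbolic manifold whose degrees tend to infinity, whether or not the contact structures are pulled back. For cyclic covers of a surface bundle it gives the second theorem of the introduction.

\begin{Cor}\label{cor:cyclic}
Let $M_d$ be the mapping torus of $\psi^d$, where $\psi$ is a pseudo-Anosov map of a closed surface of genus $g$. Then $M_d$ has Heegaard genus at most $2g+1$ and carries an overtwisted contact structure whose norm is bounded in terms of $g$. It also carries tight contact structures, and their least norm tends to infinity with $d$.
\end{Cor}

\begin{proof}
The manifolds $M_d$ are covers of the hyperbolic manifold $M_1$, and the foliation by fibers can be perturbed to a tight contact structure \cite{ET}. So the last sentence follows from Corollary~\ref{cor:volume}. Two fibers joined by two tubes form a Heegaard surface of genus $2g+1$.

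By a theorem of Lyon \cite{Ly}, a once-punctured Heegaard surface of genus $2g+1$ in $S^3$ lies in a page of some open book of $S^3$. Cutting along this surface and regluing by a mapping class changes only the monodromy of that open book, and it produces every manifold of Heegaard genus at most $2g+1$. One negative stabilization then makes the open book overtwisted.
\end{proof}

\begin{Rem}{\em
Short geodesics do occur. Take a hyperbolic fibered knot in $S^3$ whose monodromy $\phi$ is a product of right-handed Dehn twists, such as the $(-2,3,7)$ pretzel knot. The open books with monodromy $\phi^d$ have a common page and support Stein fillable contact structures on the cyclic branched covers. For large $d$ these covers are hyperbolic, and their volumes grow linearly in $d$. In Theorem~\ref{thm:structure} one can take the link to be the binding and the surface to be a page.
}\end{Rem}

\subsection{Thick regions}

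\begin{Thm}\label{thm:local}
For each $k$ and each $\e>0$ there is an $r$ with the following property. If a closed hyperbolic manifold $M$ carries a tight contact structure of norm at most $k$, then every $\e$--thick metric ball of radius $r$ in $M$ is all of $M$.
\end{Thm}

\begin{proof}
Suppose not. Then there are manifolds $M_n$, having tight open books with a common page, which contain $\e$--thick proper metric balls with radii tending to infinity. The diameters of the $M_n$ tend to infinity, so we may assume that they are distinct and apply Theorem~\ref{thm:structure}. By Theorem~\ref{thm:fill}(2), the cusped manifolds $Y_n$ contain $\e'$--thick balls $B(y_n,r_n)$ with $r_n\to\infty$. We show that this is impossible.

Write $Y_n|Z_n=(N,P)$. Fix a triangulation of $N\setminus P$ by $t$ tetrahedra, with ideal vertices at the components of $P$ and with finite vertices in the interior, that restricts to an ideal triangulation of $R$. After subdividing, we may assume that every edge not in $R$ has a finite endpoint. Each component $F$ of $Z_n$ receives two ideal triangulations, from $F^+$ and $F^-$. Join them by a sequence of flips \cite{Ha}, and insert an ideal tetrahedron for each flip. All these tetrahedra together represent the fundamental class of the interior of $Y_n$.

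Now straighten the tetrahedra as in \cite[Chapter~6]{Th1}. This is possible because each edge with two ideal endpoints is an essential arc in $Z_n$, and so has a geodesic representative. The straightened cycle still has degree one, so the straight tetrahedra cover $Y_n$.

Every point of a flip tetrahedron is within distance one of a face, and each face lies on a pleated surface homotopic to a component of $Z_n$. Such a surface has a cusp and has bounded area. So each of its points is within a distance $r_0$ of a point where its injectivity radius is less than $\e'$, with $r_0$ independent of $n$. The pleated surface is $\pi_1$--injective and does not increase lengths, so the image of that point is not in the $\e'$--thick part of $Y_n$.

It follows that no flip tetrahedron meets $B(y_n,r_n-r_0-2)$. This ball is therefore covered by $t$ straight tetrahedra, and its volume is bounded independently of $n$. On the other hand $Y_n$ has a cusp, so there is a minimizing ray starting at $y_n$. Along this ray the ball contains an unbounded number of disjoint embedded balls of radius $\e'$. This is a contradiction.
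\end{proof}

The third theorem of the introduction is a restatement of Theorem~\ref{thm:local}.

\section{Questions}

Our argument gives no rate of growth, and it would be interesting to have one.

\begin{quest}
How fast must the norm of a tight contact structure grow with the volume of an $\e$--thick hyperbolic manifold? Is there a lower bound by a positive power of the volume?
\end{quest}

Tightness entered the proof of Theorem~\ref{thm:structure} only through Corollary~\ref{cor:taut}, so we did not distinguish between different tight structures on one manifold.

\begin{quest}
Can the ratio of the norms of two tight contact structures on a closed hyperbolic manifold be arbitrarily large?
\end{quest}

Finally, Corollary~\ref{cor:volume} does not apply to sequences of bounded volume in which geodesics become short.

\begin{quest}
Fix a hyperbolic manifold with one cusp. For which sequences of slopes do the Dehn fillings carry tight contact structures of bounded norm?
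\end{quest}

\end{document}
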